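\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\g{\mathfrak{g}}
\def\I{\mathcal{I}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}

\begin{document}

\title{How many families of solitons are there,\\ and which solitons can be deformed into each other?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all Hermitian reflectionless potentials of the generalized Zakharov--Shabat system. The Lie algebra is any semisimple one, $J$ is any real Cartan element, and the eigenvalues may have any multiplicities. We show that the number of irreducible families of solitons with given Evans functions is a product of values of Kostant's partition function. For every $\Z_2\times\Z_2$ reduction that adds a symmetry $\lambda\to-\lambda$ to the Hermitian one, we find the exact number of deformation classes of solitons from a Satake diagram.
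\end{abstract}

\section{Introduction}

Gerdjikov, Kaup, Kostov and Valchev \cite{GKKV} asked how many types of solitons are possessed by integrable equations such as the $N$-wave and multicomponent NLS equations. The scattering problem for these equations is the generalized Zakharov--Shabat system
\begin{equation}\label{L}
i\partial_x\psi+(q(x)-\lambda J)\psi=0 .
\end{equation}
By a soliton we shall mean any reflectionless potential of (\ref{L}), whatever the number and the multiplicities of its eigenvalues.

The answer in \cite{GKKV} is based on dressing factors of rank one. For $sl(n)$ the solitons are sorted by the vanishing components of the polarization vector and by the Evans functions that acquire zeros. For $\Z_2\times\Z_2$ reductions of $sl(2)$, $sl(3)$ and $so(5)$ they are sorted into doublets and quadruplets. Higher ranks, general algebras and the effect of general reductions are left open there.

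Here we give a complete answer under the Hermitian condition $q=q^\dagger$, which excludes singular solitons. The word `type' has two natural meanings, and we treat both.
\begin{enumerate}
\item Fix the Evans functions. The solitons then form an algebraic variety, whose irreducible components we call \emph{families}. Theorem \ref{T2} gives their number and dimension. For example, the generic $sl(5)$ soliton of \cite{GKKV} belongs to one of eight families with the same Evans functions and the same number of parameters.
\item Fix only the number of zeros of each Evans function, and let the eigenvalues move and collide. The connected components of the resulting space are the \emph{deformation classes}. Theorem \ref{T3} counts them for all $\Z_2\times\Z_2$ reductions involving $\lambda\to-\lambda$. The reductions in \cite{GKKV} correspond to split real forms; we allow all real forms.
\end{enumerate}

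General higher-order soliton matrices were constructed by Shchesnovich and Yang \cite{SY}, and dressing by rational loops was developed by Terng and Uhlenbeck \cite{TU}. Soliton types related to subalgebras appear in \cite{GGIK}. Schubert cells were used to classify kinks and breathers of the two-dimensional Volterra system in \cite{BMW}. These papers do not give the two counts above.

Our starting point, Theorem \ref{T1}, identifies solitons with rational curves in a flag manifold. It builds on the description of arbitrary discrete data for $sl(n)$ by triangular principal parts \cite{BC,SZ,Zhou}. We prove it in full because we need all algebras, degenerate $J$, and continuity through collisions of eigenvalues. The method of principal parts for rational curves is taken from \cite{BHMM}. The geometric input to Theorem \ref{T2} is the known count of Mirkovi\'c--Vilonen cycles \cite{MV,BFG,Kam}. On the side of curves, Theorem \ref{T3} extends the results of Brockett \cite{Br}, Glover \cite{Gl} and Byrnes and Duncan \cite{BD} on scalar, matrix and symmetric real transfer functions; see also \cite{Mo}.

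Section \ref{S2} collects the tools and Section \ref{S3} recalls the $sl(2)$ case. Section \ref{S4} parametrizes all solitons. The two counts are made in Sections \ref{S5} and \ref{S6}. The last section describes what remains open.

\section{Preliminaries}\label{S2}

\subsection{Jost solutions and Evans functions}

Let $G\subset SL(V)$ be a simply connected complex semisimple group, stable under Hermitian conjugation. Let $\g$ be its Lie algebra and $K$ its unitary subgroup. Let $J=J^\dagger\in\g$, and choose simple roots with $\alpha_j(J)\ge0$. We write $\omega_j$ for the fundamental weights, $E_j$ for the simple root vectors, and $N=N^+$, $N^-$ for the maximal unipotent subgroups. Put
\[
\I=\{j:\alpha_j(J)>0\},\qquad a_{jk}=\langle\alpha_j,\alpha_k^\vee\rangle,\qquad x_j(s)=\exp(sE_j).
\]
For $N$-wave systems $\I$ contains all nodes of the Dynkin diagram. For multicomponent NLS systems it is a single node. Let $M$ be the centralizer of $J$. Let $U=U^+$ and $U^-$ be the unipotent groups of the roots with $\alpha(J)>0$ and $\alpha(J)<0$.

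We consider potentials $q=q^\dagger\in L^1(\R,[J,\g])$. For real $\lambda$ the Jost solutions are $\psi_\pm=\xi_\pm e^{-i\lambda Jx}$, where $\xi_\pm\to1$ as $x\to\pm\infty$. They and the scattering matrix $T=\psi_+^{-1}\psi_-$ take values in $K$.

Let $\D$ be the closure of $\C_+$ in the Riemann sphere. Suppose that $v$ lies in the highest eigenspace of $J$ in some representation, with eigenvalue $J_{\max}$. Then
\[
\xi_-v=v+i\int_{-\infty}^x e^{i\lambda(J_{\max}-J)(x-y)}q(y)\,\xi_-(y,\lambda)v\,dy .
\]
Iteration and the Riemann--Lebesgue lemma show that $\xi_-v$ extends holomorphically to $\C_+$ and continuously to $\D$, with value $v$ at $\infty$. The analogous statement holds for $v^\dagger\xi_+^{-1}$, hence for $v^\dagger Tv$. It also holds for $\xi_+w$ when $w$ is in the lowest eigenspace. The Evans functions are
\[
m_j(\lambda)=\langle\omega_j|T(\lambda)|\omega_j\rangle,\qquad j\in\I .
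\]
For $sl(n)$ they are upper principal minors of $T$.

We call $q$ a \emph{soliton} if $T(\lambda)\in M$ for all real $\lambda$. Then $m_j=\omega_j(T)$ has modulus one on $\R$, so it is a finite Blaschke product. Let $d_j$ be its number of zeros. We denote by $\cS_d$ the set of solitons of degree $d=(d_j)_{j\in\I}$, with the $L^1$ topology.

\subsection{Rational curves and principal parts}

Let $X=G/MU^-$, with base point $o$ and open cell $Uo$. Let $v_j$ be a lowest weight vector of weight $-\omega_j$. The lines $\C gv_j$, $j\in\I$, embed $X$ in a product of projective spaces.

For a rational $U$-valued function $r(\lambda)$ with $r(\infty)=1$, let $p_j$ be the monic least common denominator of the vector $rv_j$. Let $\cR_d$ be the variety of such $r$ with $\deg p_j=d_j$, $j\in\I$. Its coordinates are the coefficients of the polynomial vectors $p_j\,rv_j$. The map $r\mapsto ro$ identifies $\cR_d$ with the space of rational curves of degree $d$ in $X$ that send $\infty$ to $o$. Since the tangent bundle of $X$ is globally generated, $\cR_d$ is smooth, and the Riemann--Roch theorem gives
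\begin{equation}\label{dim}
\dim\cR_d=\Big\langle2\rho_U,\sum_j d_j\alpha_j^\vee\Big\rangle,\qquad 2\rho_U=\sum_{\alpha(J)>0}\alpha .
\end{equation}
Let $\cR_d^+$ be the open subset on which all poles lie in $\C_+$.

The \emph{principal part} of a meromorphic $U$-valued germ $g$ is its class modulo left multiplication by holomorphic $U$-valued germs. It determines the pole orders of all $gv_j$.

\begin{lemma}\label{glue}
Let $D\subset\C$ be a finite union of disjoint closed discs. Let $g$ be $U$-valued, meromorphic near $D$ and regular on $\partial D$. There is a unique rational function $[g]$, equal to $1$ at $\infty$, with the principal parts of $g$ in $D$ and no other poles. Outside $D$ it depends smoothly on the values of $g$ near $\partial D$. If $g$ varies continuously and each $gv_j$ keeps $d_j$ poles in $D$, then $[g]$ varies continuously in $\cR_d$.
\end{lemma}

\begin{proof}
Use the lower central series $U=U_1\supset U_2\supset\cdots$. If $g$ is $U_k$-valued, the polar part of its image in the vector group $U_k/U_{k+1}$ is given by a Cauchy integral. Lift this polar part by the exponential map to $r_k$. Then $gr_k^{-1}$ is a holomorphic function times a $U_{k+1}$-valued one. Repeating, we obtain $[g]=\cdots r_2r_1$. Uniqueness is Liouville's theorem.

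If $g$ is a limit of functions as in the last assertion, every limit of their monic denominators is a denominator of $[g]v_j$. It has degree $d_j$, so it is the least one. Hence the denominators converge, and so do the numerators.
\end{proof}

The same construction applies to $U^-$. We also need two known factorization results.

\medskip\noindent
(F1) Let $A$ be a principal ideal domain with fraction field $F$. Then $G(F)=G(A)B^\pm(F)$, where $B^\pm$ are the Borel subgroups \cite[Theorem 18]{St}. We apply this to formal power series and to the ring $\mathcal A$ of rational functions without poles on $\D$.

\medskip\noindent
(F2) Every smooth loop $g:\partial\D\to G$ is uniquely $g=a\,\Phi(g)$, where $a$ extends to a holomorphic map $\C_+\to G$, and $\Phi(g)$ is $K$-valued and equals $1$ at $\infty$. Both factors depend smoothly on $g$. The loops $g=ab$, where instead $b$ extends to $\C_-$ and $b(\infty)=1$, form an open set. On it these Birkhoff factors are unique and depend smoothly on $g$ \cite[Chapter 8]{PS}.

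\medskip
If $g$ is rational, then $\Phi(g)=a^{-1}g$ is meromorphic in $\C_+$ and unitary on the boundary. It is therefore rational, by Schwarz reflection.

\section{The $sl(2)$ solitons}\label{S3}

The familiar case $J=\sigma_3$ shows what to expect. Here $r=x_1(b/p)$, where $p$ is monic of degree $d$ and $b$ is a polynomial of lower degree, coprime to $p$. The zeros of $p$ are the eigenvalues, and the partial fraction coefficients of $b/p$ serve as norming constants. For fixed $p$ the admissible $b$ form one irreducible family of dimension $d$.

Under the mKdV or sine-Gordon reduction, $b/p$ is a real function of $\zeta=-i\lambda$. A simple real pole is a kink or an antikink, according to the sign of its residue. A conjugate pair of poles is a breather. As $s$ passes through zero in
\begin{equation}\label{kk}
\frac bp=\frac{\pm1}{(\zeta-w)^2-s},
\end{equation}
a breather becomes a kink--antikink pair. The number of kinks minus the number of antikinks is preserved, and it labels the $d+1$ components found in \cite{Br}.

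\section{Generalized Zakharov--Shabat system and rational curves}\label{S4}

Put $r^x=e^{-i\lambda Jx}re^{i\lambda Jx}$. In this section square brackets refer to the principal parts in $\C_+$.

\begin{theorem}\label{T1}
The formulas
\begin{equation}\label{rec}
u(x,\lambda)=\Phi([r^x])=1+\lambda^{-1}u_1(x)+\cdots,\qquad q(x)=[J,u_1(x)]
\end{equation}
define a homeomorphism $\cR_d^+\to\cS_d$. Moreover $u=\xi_-$ and $m_j(\lambda)=p_j(\lambda)/\overline{p_j(\bar\lambda)}$.
\end{theorem}

\begin{proof}
\emph{Step 1: the Jost solution of a soliton is rational.} Let $q$ be a soliton and put $u=\xi_-=\xi_+T$. Let $V_1,V_2,\dots$ be the eigenspaces of $J$ in $V$, in decreasing order. Take $e\in V_k$, and let $w$ be the exterior product of an orthonormal basis of $V_1\oplus\dots\oplus V_{k-1}$.

Both $w$ and $w\wedge e$ lie in highest eigenspaces of exterior powers. Hence $u(w\wedge e)$ and $w^\dagger\xi_+^{-1}=m\,w^\dagger u^{-1}$ extend to $\D$, where $m=w^\dagger Tw$. Their contraction is $m\,ue$. The factor $m$ is a character of $M$ evaluated on $T$, so it is a monomial in the $m_j$.

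Thus $u$ is meromorphic in $\C_+$, and so is $u^{-1}$ because $\det u=1$. By reflection, $u$ is rational. It has a denominator without real zeros that depends only on the $m_j$. In particular $u\to1$ coefficientwise as $x\to-\infty$.

\emph{Step 2: every soliton has the form (\ref{rec}).} By (F1), $u(0,\cdot)=ahr$, where $a\in G(\mathcal A)$ and $h,r$ are rational with values in $M$ and $U$. The function $E=u(x,\lambda)e^{-i\lambda Jx}u(0,\lambda)^{-1}$ solves (\ref{L}) and equals $1$ at $x=0$, so it is entire in $\lambda$. Therefore
\[
u(x,\cdot)(r^x)^{-1}h^{-1}=E\,a\,e^{i\lambda Jx}
\]
is holomorphic in $\C_+$. As $x\to-\infty$, the left side tends to $h^{-1}$ locally uniformly away from the poles. By the maximum principle $h^{-1}$ is holomorphic in $\C_+$, and then so is $h$.

Hence $u(r^x)^{-1}$ is holomorphic there, and $u=\Phi([r^x])$. We may replace $r$ by $[r]$. It is then the Birkhoff factor of $u(0,\cdot)$, so it is unique. Finally, (\ref{L}) reads
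\begin{equation}\label{qq}
q=-i(\partial_xu)u^{-1}+\lambda(J-uJu^{-1}),
\end{equation}
and the limit $\lambda\to\infty$ gives $q=[J,u_1]$.

\emph{Step 3: every $r\in\cR_d^+$ gives a soliton.} Define $u$ by (\ref{rec}). Then $ue^{-i\lambda Jx}r^{-1}$ is holomorphic in $\C_+$. So the right side of (\ref{qq}) has no poles there. It is also rational, Hermitian on $\R$ and bounded at $\infty$. It is therefore independent of $\lambda$, and equals $q=[J,u_1]$.

As $x\to-\infty$, $[r^x]\to1$ exponentially near $\partial\D$, by Lemma \ref{glue}. For the other end, use (F1) to write
\begin{equation}\label{opp}
r=a\,s\,h,\qquad a\in G(\mathcal A),\quad s\in U^-(\C(\lambda)),\quad h\in M(\C(\lambda)).
\end{equation}
The factors have no poles on $\partial\D$. Then $u=\Phi([s^x]h)$, which tends exponentially to $\Phi(h)$ as $x\to+\infty$. The loop $\Phi(h)$ is $M$-valued, because $\Phi$ commutes with conjugation by $e^{i\tau J}$, $\tau\in\R$.

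Thus $q$ decays exponentially at both ends, $u=\xi_-$, and $T=\Phi(h)\in M$. The zeros of $m_j$ in $\C_+$ are those of $\omega_j(h)$. By (\ref{opp}) we have $rv_j=av_j/\omega_j(h)$, and $av_j$ does not vanish. So these zeros are those of $p_j$, with the same multiplicities.

\emph{Step 4: continuity.} The value $q(x)$ is continuous in $(x,r)$. To obtain continuity in $L^1$, it suffices to choose (\ref{opp}) continuously near a given $r$, since the exponential bounds are then locally uniform. For $r'$ near $r$, the curve $a^{-1}r'o$ is close to $o$ on a neighbourhood of $\D$. It therefore equals $co$, with $c\in U(\mathcal A)$ continuous in $r'$. We take $a'=ac$.

Conversely, convergence in $\cS_d$ implies uniform convergence of $u(0,\cdot)$ on $\R$ and of the $m_j$ on $\D$. The denominators in Step 1 therefore converge, and $u(0,\cdot)$ converges as a smooth loop. Its Birkhoff factor $r$ converges by (F2). The $p_j$ converge too, so $r$ converges in $\cR_d$.
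\end{proof}

\begin{remark}
Time dependence is introduced in the usual way. For the $N$-wave equation with dispersion law $-\lambda I$, one replaces $Jx$ by $Jx+It$ in (\ref{rec}). This is a continuous flow by algebraic automorphisms that fixes the $p_j$, so it preserves each family.
\end{remark}

\section{Families of solitons with given Evans functions}\label{S5}

\subsection{The general count}

To an eigenvalue $z\in\C_+$ we attach
\[
\gamma(z)=\sum_{j\in\I}\gamma_j\alpha_j^\vee,\qquad \gamma_j=\operatorname{ord}_z m_j .
\]
Write $|\gamma|=\sum\gamma_j$. Kostant's partition function $\cK$ for the coroots is defined by
\[
\sum_\gamma\cK(\gamma)e^\gamma=\prod_{\alpha>0}\big(1-e^{\alpha^\vee}\big)^{-1}.
\]

Put $\cO=\C[[t]]$ and $\cF=\C((t))$. For $\nu$ in the coroot lattice, let $Y_\nu$ be the set of classes in $N(\cO)\backslash N(\cF)$ that lie in $G(\cO)t^\nu N^-(\cF)$. For $g\in Y_\nu$, the pole order of $gv_j$ is $\langle\omega_j,\nu\rangle$ for every node $j$. We use the following theorem; see \cite{MV}, \cite[\S13]{BFG} and \cite[\S2.2]{Kam}.

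\medskip\noindent
(MV) The variety $Y_\nu$ is non-empty exactly when $\nu$ is a sum of positive coroots. It then has $\cK(\nu)$ irreducible components, each of dimension $|\nu|$.

\begin{theorem}\label{T2}
Let $m_j$, $j\in\I$, be any finite Blaschke products with $m_j(\infty)=1$. The solitons with these Evans functions form exactly
\[
\prod_z\cK(\gamma(z))
\]
families. Each family has complex dimension $\sum_z\delta(\gamma(z))$, where $\delta(\gamma)=\langle2\rho_U,\gamma\rangle-|\gamma|$. For regular $J$ this dimension is the total number of zeros of the Evans functions.
\end{theorem}

\begin{proof}
By Theorem \ref{T1} and Lemma \ref{glue}, the variety in question is a product over the eigenvalues. With $t=\lambda-z$, the factor $Z_\gamma$ belonging to $z$ consists of those $r$ for which $p_j=t^{\gamma_j}$. It is cut out by $|\gamma|$ equations in a smooth variety whose dimension is given by (\ref{dim}). Hence all its components have dimension at least $\delta(\gamma)$.

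We stratify $Z_\gamma$ by means of the Levi subgroup, as in \cite{BFGM}. By (F1), every $r\in Z_\gamma$ lies in $G(\cO)hU^-(\cF)$ for a unique $h\in M(\cO)\backslash M(\cF)$. The group $M(\cO)$ acts on $Z_\gamma$ by conjugating principal parts, and the map $r\mapsto h$ is equivariant.

The orbits in $M(\cO)\backslash M(\cF)$ are those of the points $t^\nu$ with $\nu$ antidominant for $M$. Such an orbit has dimension $-\langle2\rho_M,\nu\rangle$, where $2\rho_M$ is the sum of the positive roots of $M$. The stabilizer of $t^\nu$ is connected, being an extension of a parabolic subgroup by a pro-unipotent group.

The part $Z_\gamma^\nu$ lying over this orbit is a homogeneous bundle, and its fibre over $t^\nu$ is contained in $Y_\nu$. If it is non-empty, then (MV) and the pole orders give $\nu=\gamma+\beta$, where $\beta$ is a sum of positive coroots of $M$. We have $\langle2\rho_M+2\rho_U,\nu\rangle=2|\nu|$ and $\langle2\rho_U,\beta\rangle=0$. Therefore
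\[
\dim Z_\gamma^\nu\le|\nu|-\langle2\rho_M,\nu\rangle=\delta(\gamma)-|\beta| .
\]
By the lower bound on dimensions, the stratum with $\nu=\gamma$ is dense in $Z_\gamma$.

The fibre of this stratum is all of $Y_\gamma$. Indeed, represent a point of $Y_\gamma$ by an $N$-valued polynomial $g$ in $t^{-1}$ with constant term $1$. For $j\notin\I$ the vector $gv_j$ has no pole, so it equals $v_j$. Hence $g$ takes values in the semisimple subgroup generated by the roots $\pm\alpha_k$, $k\in\I$. The maximal unipotent subgroups of this subgroup lie in $U$ and $U^-$. Applying (F1) inside it gives $g\in Z_\gamma$ and $g\in G(\cO)t^\gamma U^-(\cF)$.

The connected stabilizer preserves each component of the fibre. So $Z_\gamma^\gamma$, and with it $Z_\gamma$, has $\cK(\gamma)$ components of dimension $\delta(\gamma)$.
\end{proof}

For multicomponent NLS systems there is thus always one family. For the $sl(3)$ wave system, one eigenvalue gives $\min(\gamma_1,\gamma_2)+1$ families. For regular $J$ in $sl(n)$, a common simple zero of all Evans functions gives $2^{n-2}$ families of dimension $n-1$. The generic soliton of \cite{GKKV} belongs to one of these.

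\subsection{The $sl(n)$ solitons of arbitrary rank}

Let $J_1>\dots>J_n$ and $c=(\lambda-z)/(\lambda-\bar z)$. Let $P_W$ denote the orthogonal projector onto a subspace $W\subset\C^n$. The Zakharov--Shabat dressing factor \cite{ZMNP} is
\[
g(x)=1+(c-1)P_{W(x)},\qquad W(x)=e^{-izJx}W .
\]

\begin{corollary}
The non-zero solitons with eigenvalue $z$ obtained from projectors of all ranks form a dense subset of a union of exactly $\frac1{n+1}\binom{2n}n-1$ families.
\end{corollary}

\begin{proof}
As $x\to\pm\infty$, $W(x)$ tends to coordinate subspaces, with index sets $B_\pm$. Since $\xi_-=g(x)g(-\infty)^{-1}$, we find
\[
\gamma_k=|B_+\cap[1,k]|-|B_-\cap[1,k]| .
\]
The subspaces with given $B_\pm$ form an intersection of opposite Schubert cells. It is non-empty exactly when all $\gamma_k\ge0$, and it is then irreducible of dimension $|\gamma|$ \cite{Ri}. It maps injectively to $Z_\gamma$. The map is algebraic, since the coset $GL_n(\cO)g(0)$ depends algebraically on $W$. So the image is dense in one family.

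A coordinate vector $e_k\in W$ can be split off without changing $q$. The generic $W$ contains $e_k$ exactly when $k\in B_+\cap B_-$ and $\gamma_k=0$. For sufficiency, note that $\gamma_{k-1}=\gamma_k=0$ makes $W$ split along the index sets $[1,k-1]$, $\{k\}$, $[k+1,n]$. For necessity, note that $e_k\in W$ forces $k\in B_+\cap B_-$, and that such $W$ form a variety of dimension $|\gamma|-\gamma_k$. We discard the pairs $B_\pm$ that have such an index $k$.

The remaining pairs give distinct families. If $W$ and $W'$ give the same soliton, the coefficient of $\lambda^{-1}$ in $\xi_-$ gives $P_W-P_{B_-}=P_{W'}-P_{B'_-}$. For $k\in B_-\setminus B'_-$ the $k$-th diagonal entry forces $e_k\in W$. So for generic $W$ and $W'$ we obtain $B_-=B_-'$ and $W=W'$.

These pairs correspond to Motzkin paths $(\gamma_0,\dots,\gamma_n)$ whose level steps have two colours at positive height and one colour at height zero. Their generating function is $1/(1-s-s^2C^2)=C$, where $C=1+sC^2$ is the Catalan series. The flat path gives $q=0$.
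\end{proof}

For $sl(5)$ there are $41$ such families. Projectors of rank one account for $10$ of them.

\section{Classification of solitons under $\Z_2\times\Z_2$ reductions}\label{S6}

\subsection{Doublets and quadruplets}

Let $\theta$ be an involutive automorphism of $\g$ that commutes with $\dagger$ and satisfies $\theta J=-J$. The second reduction \cite{Mi} is $\theta q=q$. We write $\cS_d^\theta$ for the space of reduced solitons.

The map $\sigma(g)=\theta((g^\dagger)^{-1})$ is the conjugation with respect to a real form $G_\R$ whose Lie algebra contains $J$. Every non-compact real form occurs for suitable $J$ and $\theta$. The choice $\theta(Y)=-Y^T$ made in \cite{GKKV} gives a split form.

Replacing $q$ by $\theta q$ replaces $u(x,\lambda)$ by $\theta u(x,-\lambda)=\sigma u(x,-\bar\lambda)$. From now on we use the variable $\zeta=-i\lambda$. By uniqueness in Theorem \ref{T1}, $\cS_d^\theta$ corresponds to the \emph{real curves} in $\cR_d^+$, those with
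\[
\sigma r(\bar\zeta)=r(\zeta).
\]
A real pole is a doublet, and a conjugate pair of poles is a quadruplet.

\begin{corollary}
For any $\theta$, the quadruplets with given $z$ and $\gamma(z)=\gamma$ form $\cK(\gamma)$ families of complex dimension $\delta(\gamma)$. If $G_\R$ is split, the doublets with given $z$ and $\gamma$ form $\cK(\gamma)$ irreducible real families of real dimension $\delta(\gamma)$.
\end{corollary}

\begin{proof}
In a quadruplet, one principal part is arbitrary and determines the other. Doublets are the real points of $Z_\gamma$. By \cite{BG}, each component of $Y_\gamma$ has a dense subset parametrized by products $x_{j_1}(f_1)\cdots x_{j_l}(f_l)$, where the $f_k$ run through the Laurent series of prescribed valuations. Real series are Zariski dense among these parameters, and real points are Zariski dense in $M(\cO)$. So in the split case real points are Zariski dense in every component of $Z_\gamma$.
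\end{proof}

\subsection{The number of deformation classes}

Choose the Cartan subalgebra to be maximally split for $G_\R$, with a compatible ordering of roots. The Satake diagram then has black nodes, white nodes, and an involution $j\mapsto\bar\jmath$ of the white nodes, drawn by arrows. The set $\I$ consists of white nodes and is stable under the involution.

A white node is \emph{real} if it has no arrow and no black neighbour. Equivalently, its restricted root has multiplicity one. For a real node we take $\sigma E_j=E_j$. We call $d$ \emph{admissible} if $d_j=d_{\bar\jmath}$ for all $j\in\I$, and $d_j$ is even whenever $j=\bar\jmath$ is not real.

Delete the nodes $j\in\I$ with $d_j=0$. We call the connected components of what remains \emph{blocks}, counting arrows as links. For admissible $d$, each block is the Satake diagram of a real simple Lie algebra.

In a block, let $\mathcal E$ be the set of real nodes whose roots are long within the block. In a simply laced block all roots count as long, and for split $G_2$ we put both nodes in $\mathcal E$. A pair $k\ne\bar k$ is \emph{linked} if its nodes are joined by an edge or through black nodes. Inspection of the Satake diagrams \cite{Ar} gives four cases, to which we assign numbers as follows.

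\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|p{6.1cm}|l|}
\hline
 & Block $\Gamma$ & Real form & $N_\Gamma$\\ \hline
(a) & $\mathcal E=\{k\}$ & $sp(2n,\R)$, $su(p,p)$, $so(2,q)$, $so^*(4m)$, $e_{7(-25)}$ & $d_k+1$ if $k\in\I$\\ \hline
(b) & $|\mathcal E|\ge2$ & $sl(n,\R)$ with $n\ge3$, $so(p,q)$ with $p,q\ge3$, split exceptional forms, $e_{6(2)}$, $e_{7(-5)}$, $e_{8(-24)}$ & $2$ if $\mathcal E\subset\I$\\ \hline
(c) & linked pair $k,\bar k$ & $su(p,q)$ with $0<p<q$, $so^*(4m+2)$, $e_{6(-14)}$ & $d_k+1$ if $k\in\I$\\ \hline
(d) & none of these & all others & $1$\\ \hline
\end{tabular}
\end{center}
If the condition in the last column fails, we put $N_\Gamma=1$.

The same inspection gives the following facts.
\begin{itemize}
\item The set $\mathcal E$ is connected, and $a_{jk}$ is odd for adjacent $j,k\in\mathcal E$.
\item Real nodes outside $\mathcal E$ occur only for split $B_n$, $C_n$ and $F_4$. They form a simply laced chain. One end $j$ of this chain is attached to a node $k\in\mathcal E$, with $a_{jk}=-1$ and $a_{kj}=-2$.
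\item In cases (c) and (d) there are no real nodes. In case (c) the linked pair is unique.
\item The nodes of an unlinked pair have no black neighbours, so $\sigma$ exchanges their two commuting subgroups $SL(2)$.
\end{itemize}

\begin{theorem}\label{T3}
The space $\cS_d^\theta$ is non-empty exactly when $d$ is admissible. It then has exactly $\prod_\Gamma N_\Gamma$ connected components, where $\Gamma$ runs through the blocks.
\end{theorem}

The shifts $\zeta\to\zeta-s$, $s\ge0$, preserve $\cR_d^+$ and move any compact set of curves into it. We may therefore work with all real curves in $\cR_d$. They form a smooth manifold.

We recall the Bruhat decomposition of $X_\R=G_\R o$ \cite{Wi}. Let $N_0\subset N$ be the Iwasawa nilpotent subgroup of $G_\R$. The cells are the orbits $N_0wo$, where $w$ is a minimal coset representative in the restricted Weyl group. The codimension of a cell is the sum of $\dim\g_\alpha+\dim\g_{2\alpha}$ over the simple restricted roots $\alpha$ in a reduced word for $w$. So the cells of codimension one are $N_0s_jo$ with $j\in\I$ real.

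We call a real curve \emph{standard} if its principal part at each pole $w$ with $\operatorname{Im}w\ge0$ is
\[
x_j\big(c/(\zeta-w)\big),\qquad j\in\I,\quad c\ne0,
\]
where $j$ and $c$ are real if $w$ is real. We say that this pole has type $j$.

\begin{lemma}\label{std}
Every real curve in $\cR_d$ can be joined, through real curves, to a standard one.
\end{lemma}

\begin{proof}
For $g\in G_\R$ near $1$, write $go=b_go$ with $b_g\in U_\R$. Then $b_g^{-1}g\,ro$ is a nearby real curve in $\cR_d$. By Kleiman's theorem \cite{Kl}, it is transversal to all $N$-orbits in $X$ unless $g$ lies in a proper subvariety of $G$. Such a subvariety meets $G_\R$ in a set of measure zero. By Sard's theorem, for almost all $g$ the real loop of the curve is also transversal to the cells of $X_\R$. We may thus assume that at each pole $w$ the curve crosses $Ns_jo$ transversally, and that for real $w$ it crosses $N_0s_jo$ with $j$ real.

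The line $\ell_j=\overline{x_j(\C)o}$ is transversal to $Ns_jo$ at $s_jo$. So $N\times\ell_j\to X$ is a submersion along $N\times\{s_jo\}$. Lifting the curve near $w$ gives
\[
r(\zeta)o=b(\zeta)h(\zeta)\,x_j(\varphi(\zeta))\,o .
\]
Here $b\in U$ and $h\in N\cap M$ are holomorphic, and $\varphi$ has a simple pole with some residue $c$. For real $w$ the same argument with $N_0$ gives real $b$, $h$ and $\varphi$.

The principal part of $r$ at $w$ is therefore that of $h\,x_j(c/(\zeta-w))\,h^{-1}$. Replace $h$ by $\exp(s\log h)$, let $s$ go from $1$ to $0$, and make the conjugate change at $\bar w$. The pole orders do not change, because $N\cap M$ fixes every $v_k$, $k\in\I$. Lemma \ref{glue} gives the required path.
\end{proof}

For a standard curve, let $\beta_j$ be the number of poles of type $j$ with $\operatorname{Im}w>0$. Reading the real poles from left to right gives a word in the letters $(j,\operatorname{sign}c)$. Standard curves with the same $\beta$ and the same word can be joined by moving the $w$ and $c$.

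\begin{lemma}\label{moves}
The following changes and their inverses can be realized by paths of real curves.
\begin{enumerate}
\item For real $j$, a conjugate pair of poles of type $j$ is replaced by two adjacent letters $(j,+)$ and $(j,-)$, in either order.
\item For an unlinked pair, $(\beta_j,\beta_{\bar\jmath})$ is replaced by $(\beta_j-1,\beta_{\bar\jmath}+1)$, if $\beta_j>0$.
\item Adjacent letters of types $j\ne k$ are exchanged, and the sign of the letter of type $j$ is multiplied by $(-1)^{a_{jk}}$.
\item For a real node $k\notin\I$, the sign of any one letter of type $j$ is multiplied by $(-1)^{a_{jk}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{glue} it suffices to give local deformations that preserve the numbers of poles. For 1, apply $x_j$ to (\ref{kk}). For 2, move $w$ across the real axis in $\exp\big(E_j/(\zeta-w)+\sigma E_j/(\zeta-\bar w)\big)$. For 4, conjugate one principal part along a path from $1$ to $\alpha_k^\vee(-1)$ in the subgroup $SL(2,\R)\subset M$ belonging to $k$.

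For 3, put $l=-a_{jk}$ and $t=\zeta-w'$, and consider
\[
g=x_k(c'/t)\;x_j\big(c\,t^l/(\zeta-w)\big).
\]
It fixes $v_m$ for $m\ne j,k$, and
\[
gv_k=v_k+\frac{c'}{t}E_kv_k,\qquad
gv_j=v_j+\frac{c}{\zeta-w}\;t^l\,x_k(c'/t)E_jv_j .
\]
The vector $E_jv_j$ is a lowest vector of weight $-l$ for the $k$-th subgroup $SL(2)$. So $t^lx_k(c'/t)E_jv_j$ is a polynomial vector without zeros. Each of $gv_j$ and $gv_k$ therefore has one simple pole, even when $w=w'$.

Let $w\ne w'$. The principal part at $w$ is $x_j\big(c(w-w')^l/(\zeta-w)\big)$. The principal part at $w'$ is $x_k(c'/t)$, because the Serre relation $(\operatorname{ad}E_k)^{l+1}E_j=0$ makes $g\,x_k(-c'/t)$ regular there. Moving $w$ through $w'$ gives 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Conjugation exchanges the zeros of $p_j$ and $p_{\bar\jmath}$. For a standard curve, $d_j$ is therefore $\beta_j+\beta_{\bar\jmath}$ plus the number of letters of type $j$. With Lemmas \ref{glue} and \ref{std}, this proves the statement on admissibility.

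If $d_j=0$, then $rv_j=v_j$. So $r$ takes values in the semisimple group generated by the undeleted nodes, which is a direct product over the blocks. We may thus assume that there is one block and that all $d_j$ are positive.

\emph{Upper bound.} By move 1 we make $\beta_j=0$ for real $j$, so that there are $d_j$ letters of type $j$. By move 2 we fix $\beta$ on the unlinked pairs. For the other nodes with $j=\bar\jmath$ we have $\beta_j=d_j/2$. In case (d) no freedom remains. In case (c) only $\beta_k\in\{0,\dots,d_k\}$ remains, and only if $k\in\I$.

In cases (a) and (b), moves 1 and 3 let us exchange any two adjacent letters. Their signs change by factors that depend only on the types. So we can sort the word by type, and permute the signs within each type.

Take two letters of types $j\ne k$ and bring them together. Exchange them by move 3, exchange them back by move 3 with the roles of $j$ and $k$ reversed, and undo the preliminary exchanges. This multiplies their signs by $(-1)^{a_{jk}}$ and $(-1)^{a_{kj}}$, and changes nothing else.

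Call a real node \emph{free} if it is not in $\I$, or if the sign of a single letter of its type can be changed. The operation just described and move 4 show that $j$ is free whenever $a_{jk}$ is odd and either $k$ is free or $a_{kj}$ is even. Hence all real nodes outside $\mathcal E$ are free. There are now three possibilities.
\begin{itemize}
\item If $\mathcal E\not\subset\I$, all real nodes are free, and there is one class.
\item If $\mathcal E=\{k\}\subset\I$, only the number of letters $(k,+)$ remains. There are at most $d_k+1$ classes.
\item If $\mathcal E\subset\I$ and $|\mathcal E|\ge2$, join two letters when their types are adjacent in $\mathcal E$. This graph is connected, and the two signs on any edge can be changed together. Only the product of these signs remains, so there are at most two classes.
\end{itemize}

\emph{Lower bound in cases (a) and (b).} By Wiggerman's theorem \cite{Wi}, $\pi_1(X_\R)$ has one generator $\tau_j$ for each real node, and the defining relations are
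\begin{equation}\label{pi}
\tau_j=1\quad(j\notin\I),\qquad \tau_k\tau_j\tau_k^{-1}=\tau_j^{(-1)^{a_{jk}}}\quad(j\ne k).
\end{equation}
For $j\in\I$, $\tau_j$ is the class of the real circle of $\ell_j$.

The class of the loop $r(\zeta)o$, $\zeta\in\R\cup\{\infty\}$, is a deformation invariant. Near each real pole, a standard curve differs from $x_j(c/(\zeta-w))o$ by a regular $U_\R$-valued factor. Between the poles it stays in $U_\R o$. Since $U_\R$ is contractible, the class of the loop is the word of the curve, with $(j,\pm)$ read as $\tau_j^{\pm1}$.

In case (a) with $k\in\I$, sending $\tau_k$ to $1$ and the other generators to $0$ defines a homomorphism to $\Z$. It takes $d_k+1$ values on our words.

In case (b) with $\mathcal E\subset\I$, take the central extension of $\Z_2^{\mathcal E}$ by $\{\pm1\}$ with generators $\epsilon_j$ and relations
\[
\epsilon_j^2=-1,\qquad \epsilon_j\epsilon_k=(-1)^{a_{jk}}\epsilon_k\epsilon_j .
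\]
Send $\tau_j$ to $\epsilon_j$ for $j\in\mathcal E$, and the other generators to $1$. This respects (\ref{pi}). Changing the sign of one letter with type in $\mathcal E$ multiplies the image by $-1$. So there are two classes.

\emph{Lower bound in case (c).} Here $X_\R$ is simply connected, and we show instead that $\beta_k$ is invariant. Let $H\subset X_\R$ be the set of points $go$ at which the $v_k$-component of $gv_k$ vanishes. Real zeros of $p_k$ are the points at which the real loop meets $H$.

If a reduced word for $w$ omits the restricted root $\alpha$ of the linked pair, then $w$ preserves $\C v_k$, and $N_0wo$ misses $H$. Now $\dim\g_\alpha\ge2$, and $2\alpha$ is a restricted root because the pair is linked. Therefore $H$ is contained in cells of codimension at least three.

A smooth path between two standard curves sweeps out a two-parameter family of points of $X_\R$. By Sard's theorem, an arbitrarily small translation by $G_\R$ moves this family off $H$. We restore the base point as in Lemma \ref{std}; this preserves $H$. Along the new path $p_k$ has no real zeros, so its number of zeros in $\operatorname{Im}\zeta>0$ is constant. For a small translation, this number at each end is the original $\beta_k$. Thus the $d_k+1$ values of $\beta_k$ give different classes.
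\end{proof}

\subsection{The topological charge}

The invariant used in cases (a) and (b) can be computed directly from the potential. For $q\in\cS_d^\theta$, the solution $\psi_-(x,0)$ of $\partial_x\psi=iq\psi$ lies in $G_\R$ and tends to $T(0)\in M$. So $x\mapsto\psi_-(x,0)o$ is a loop. We call its class $\kappa(q)\in\pi_1(X_\R)$ the \emph{charge}. For $sl(2)$ it is the kink number.

\begin{corollary}
Suppose that all $d_j$ are positive and that $\I$ contains no linked pair. Two solitons in $\cS_d^\theta$ can be deformed into each other if and only if their charges are equal.
\end{corollary}

\begin{proof}
By the proof of Theorem \ref{T3}, it suffices to show that $\kappa(q)$ is the class of the real loop of $r$. The point $u(x,i\zeta)o\in X_\R$ is represented by the vectors $\xi_+v_j$. These are continuous and non-zero on $\D$, and they tend uniformly to $v_j$ as $x\to+\infty$. We thus have a continuous map of the square $x_0\le x\le\infty$, $0\le\zeta\le\infty$. It equals $o$ on the sides $x=\infty$ and $\zeta=\infty$, so the other two sides are homotopic.

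Take $x_0$ large and negative. Then $u(x_0,\cdot)[r^{x_0}]^{-1}$ is uniformly close to $1$ on $\D$. The paths $\psi_-(x,0)o$, $x\le x_0$, and $[r^{x_0}]o$, $\zeta\le0$, stay close to $o$. Hence $\kappa(q)$ is the class of the real loop of $[r^{x_0}]$. Letting $x_0$ move to $0$ deforms this loop into that of $r$.
\end{proof}

\subsection{The $N$-wave systems related to $sl(3)$ and $so(5)$}

Consider the real three-wave and four-wave systems of \cite{GKKV}, and let $d_1,d_2\ge1$.

For the three-wave system the real form is $sl(3,\R)$, and (\ref{pi}) is the quaternion group. There are exactly two classes, however many doublets and quadruplets are present. If instead $\theta$ corresponds to $su(2,1)$, which requires $J_2=0$, then $d_1=d_2$ and there are $d_1+1$ classes, all of trivial charge.

For the four-wave system the real form is $so(2,3)$, and $\mathcal E$ consists of the node of the long root $\alpha_1$. There are $d_1+1$ classes, independently of $d_2$. A rank-one dressing factor with generic isotropic polarization has $\gamma=2\alpha_1^\vee+\alpha_2^\vee$. Since $\cK(\gamma)=3$, it produces one of three families of doublets with these Evans functions. Each of them has three real parameters.

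\section{Discussion and open problems}

Theorems \ref{T1}--\ref{T3} place no restriction on the rank or the order of the poles. They also cover finite groups of additional reductions of the form $C(q-\eta\lambda J)=q-\lambda J$, where $J\ne0$ and the automorphisms $C$ commute with $\dagger$. Indeed, $J$ and $CJ$ are Hermitian and have the same Killing norm, so $\eta=\pm1$. The reductions with $\eta=1$ replace $\g$ by a reductive subalgebra, whose centre plays no role. On this subalgebra the others act as one involution $\theta$.

The definite Hermitian reduction is essential for (F2). With an indefinite metric the factorization can fail at finite $x$, and we have not classified the solitons that stay regular. We have also not treated complex $J$, which is needed for $\Z_h$ reductions with $h>2$.

Two finer counts for doublets with fixed Evans functions are not obtained here. One is the number of irreducible real families for non-split forms. The other is the number of connected components when the eigenvalues are not allowed to move.

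\end{document}
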